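\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\uu{\mathbf{u}}
\newcommand\bb{\mathbf{b}}
\newcommand\ee{\mathbf{e}}
\allowdisplaybreaks

\begin{document}
\title[Stationary axisymmetric flows with small circulation]{A Liouville theorem for stationary axisymmetric Navier--Stokes flows with small circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth axisymmetric solutions of the stationary Navier--Stokes system in $\R^3$. We prove that every bounded solution is constant provided that
\[
\|ru^\theta\|_{\infty}\le\eps_0,
\]
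where $\eps_0$ is an absolute constant. This settles the stationary, small-circulation case of the Liouville conjecture of Koch, Nadirashvili, Seregin and \v{S}ver\'ak. No decay, integrability or periodicity is assumed, and the velocity may be arbitrarily large. Under the same condition, the Burgers vortices are the only solutions at bounded distance from the strain $\gamma(-x_1,-x_2,2x_3)$, $\gamma>0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stationary incompressible Navier--Stokes system
\begin{equation}\label{NS}
\uu\cdot\nabla\uu-\Delta\uu+\nabla\Pi=0,\qquad \operatorname{div}\uu=0,\qquad x\in\R^3,
\end{equation}
with velocity $\uu$ and pressure $\Pi$. We seek to classify its smooth axisymmetric solutions
\[
\uu=u^r(r,z)\ee_r+u^\theta(r,z)\ee_\theta+u^z(r,z)\ee_z,\qquad r=\sqrt{x_1^2+x_2^2},\quad z=x_3 .
\]

Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS} proved that a bounded mild ancient axisymmetric solution of the evolution problem is constant if $u^\theta=0$ or if $|\uu|\le C/r$. The conjecture that no such hypothesis is needed goes back to their work, and it is open even for stationary solutions (see \cite{LRZ}). Most later results involve the circulation $\Gamma=ru^\theta$. Lei and Zhang \cite{LZ1} treated bounded $\Gamma$ with a stream function in $BMO$. Lei, Zhang and Zhao \cite{LZZ} assumed that $\Gamma\in L^\infty_tL^p_x$ with $p<\infty$, or that $\Gamma\to0$ uniformly as $r\to\infty$. Lei, Ren and Zhang \cite{LRZ} allowed bounded $\Gamma$ when the flow is periodic in $z$, or when $\Gamma^2$ tends to its supremum at the rate $1/r$ with a small constant. For stationary flows, see also \cite{BGWX} for the periodic case and \cite{CW,KPR,WY} for decaying solutions. None of these results applies when one knows only that $\Gamma$ is small.

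Smallness of $\Gamma$ is a borderline condition in the regularity theory as well. Chen, Fang and Zhang \cite{CFZ} used the pair $(\omega^r/r,\omega^\theta/r)$, where $\boldsymbol\omega=\operatorname{curl}\uu$, to prove regularity when $|\Gamma|\le Cr^\sigma$, $\sigma>0$. This was weakened to $|\Gamma|\lesssim|\log r|^{-k}$, with $k=2$ by Lei and Zhang \cite{LZ2}, $k=3/2$ by Wei \cite{Wei}, $k=5/4$ by Palasek \cite{Pal}, and $k=1/4$ (with a small constant) by Li, Liu and Zhang \cite{LLZ}. Each of these arguments loses a power of a logarithm. We show that for stationary flows the loss can be avoided.

Our argument also applies to flows in the strain $S(x)=(-x_1,-x_2,2x_3)$. For $\gamma>0$, the system \eqref{NS} has the solutions
\begin{equation}\label{Burgers}
\uu=\gamma S+c\,\ee_z+\frac{\kappa}{r}\big(1-e^{-\gamma r^2/2}\big)\ee_\theta,\qquad c,\kappa\in\R,
\end{equation}
found by Burgers \cite{Bur}. They are stable under small three-dimensional perturbations, by Gallay and Wayne \cite{GW} for small $\kappa$ and by Gallay and Maekawa \cite{GM} in general.

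We set $\bb=u^r\ee_r+u^z\ee_z$, $\Delta_5=\Delta+\frac2r\partial_r$ and
\[
a=-\frac{u^r}{r},\qquad w=u^z,\qquad V=\frac{u^\theta}{r},\qquad \Omega=\frac{\omega^\theta}{r},\qquad J=V_z=-\frac{\omega^r}{r},
\]
where subscripts $r,z$ on scalar functions denote derivatives. Then $\bb\cdot\nabla=-ar\partial_r+w\partial_z$, and \eqref{NS} gives
\begin{equation}\label{eqs}
\bb\cdot\nabla V=\Delta_5V+2aV,\qquad \bb\cdot\nabla\Omega=\Delta_5\Omega+\partial_z(V^2).
\end{equation}
Incompressibility and the definition of $\omega^\theta$ give
\begin{equation}\label{kin}
w_z=2a+ra_r,\qquad w_r=-r(a_z+\Omega),\qquad \Delta_5a=-\Omega_z .
\end{equation}
Our main result is the following.

\begin{thm}\label{thm}
There is an absolute constant $\eps_0>0$ with the following property. Let $\uu$ be a smooth axisymmetric solution of \eqref{NS} such that
\begin{equation}\label{small}
\|ru^\theta\|_{L^\infty(\R^3)}\le\eps_0 .
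\end{equation}
\begin{enumerate}
\item[(i)] If $\uu$ is bounded, then $\uu=c\,\ee_z$ for some $c\in\R$.
\item[(ii)] If $\uu-\gamma S$ is bounded for some $\gamma>0$, then $\uu$ is a Burgers vortex \eqref{Burgers}.
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{small} is invariant under the scaling $\uu\mapsto L\uu(Lx)$, and $\eps_0$ depends neither on $\gamma$ nor on $\|\uu-\gamma S\|_\infty$. In particular, (ii) is a uniqueness statement among axisymmetric perturbations of any size. By Galilean invariance, (i) also excludes nonconstant bounded waves that travel along the axis and satisfy \eqref{small}. Some growth restriction is necessary, as $\uu=r^2\ee_z$ shows.
\end{rem}

\begin{rem}
We do not prove the full conjecture. Large circulation and general ancient solutions are not covered, and no new regularity criterion is claimed. Stationarity is essential in Lemma \ref{lemid}.
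\end{rem}

The energy identity for $\Omega$ contains the source $2\int r^{-2}\Gamma J\Omega\,dx$. Hardy's inequality with the weight $r^{-2}$ fails by a logarithm. So where the meridional flow has Reynolds number $\alpha$, a direct estimate needs $\Gamma$ to be smaller than a negative power of $\log\alpha$, and there is no a priori bound on $\alpha$. We get around this in two steps.
\begin{enumerate}
\item We cut the axis into intervals, as long as possible, near which $\bb$ is almost affine. Maximality forces a dissipation of order $\alpha^2$ near each interval, after rescaling it to unit length (Lemma \ref{lemglob}).
\item We bound the source on each interval by $C\|\Gamma\|_\infty^2\alpha^2$, with no logarithm (Lemmas \ref{lemJ} and \ref{lemsource}). Where $w$ is large, the equation for $V$ can be solved for $J$. Near a stagnation point we use the unknown $K=J/a$, whose equation has no vortex stretching term.
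\end{enumerate}
The lengths in the first step are modelled on the Fefferman--Phong critical radius (see Shen \cite{Shen}). The second step uses a weight that decreases along the flow, in the spirit of Alinhac's ghost weight \cite{Ali}.

\medskip
\noindent\textbf{Notations.} We drop the factor $2\pi$, so that $dx=r\,dr\,dz$, and norms refer to this measure unless stated otherwise. The functions $a,w,V,\Omega,J$ are smooth and even in $r$. We may therefore regard them as functions on $\R^5=\R^4\times\R$ as well, where $\Delta_5$ is the Laplacian and $\bb=(-ax',w)$.

Let $Q(z_0,L)=\{r<L,\ |z-z_0|<L\}$ and $Q_L=Q(0,L)$. For such a cylinder $Q$, with axis $I$, put
\begin{align*}
E(Q)&=\int_Q|\nabla\Omega|^2dx+\int_I\Omega(0,z)^2dz,\\
D(Q)&=E(Q)+\int_Q|\nabla^2a|^2dx+\int_Ia_z(0,z)^2dz .
\end{align*}
Here $\nabla^2a$ is the Hessian in $\R^3$, so that $|a_r|/r\le|\nabla^2a|$. We also write
\[
H(\rho,s)=\frac1{\rho^{2}}\int_{r<\rho,\,|z|<s}\Omega^2dx .
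\]
We fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$, and set $\phi_R=\chi(r/R)\chi(z/R)$. The constants $C,c$ are absolute, while $C_\uu$ may depend on the solution. Throughout, $\uu$ is a smooth axisymmetric solution with $\eps:=\|\Gamma\|_\infty\le1$, so that $|V|\le\eps r^{-2}$.

\section{Preliminaries}

We begin with some standard facts. The identity behind ii) is known from \cite{HLL,LLZ}.

\begin{prop}\label{prop}
\begin{enumerate}
\item[i)] If $\uu-\gamma S$ is bounded for some $\gamma\ge0$, then
\[
|\nabla\uu|+|a|+|\nabla\Omega|+(1+r)(|\Omega|+|J|)\le C_\uu .
\]
In particular, $E(Q_R)\le C_\uu R^3$ for $R\ge1$.
\item[ii)] For every $R>0$,
\begin{equation}\label{ell}
D(Q_R)\le CE(Q_{2R})+CR^{-4}\int_{Q_{2R}}a^2dx .
\end{equation}
\item[iii)] For $0<\rho\le\rho'$,
\begin{equation}\label{slice}
\big|H(\rho,s)^{1/2}-H(\rho',s)^{1/2}\big|\le\Big(\log\frac{\rho'}\rho\Big)^{1/2}\|\Omega_r\|_{L^2(r<\rho',\,|z|<s)} .
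\end{equation}
\item[iv)] For every compactly supported axisymmetric Lipschitz function $\phi$,
\begin{multline}\label{energy}
\int|\nabla\Omega|^2\phi\,dx+\int(\Omega^2\phi)(0,z)\,dz+\int\Big(\Omega^2\frac{\phi_r}r+\Omega\nabla\Omega\cdot\nabla\phi\Big)dx\\
=\frac12\int\Omega^2\,\bb\cdot\nabla\phi\,dx+\int\partial_z(V^2)\,\Omega\phi\,dx .
\end{multline}
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $Y'=\gamma S(Y)$. Then $\uu(Y(t)+y)-Y'(t)$ solves the nonstationary Navier--Stokes system, and it is bounded for $|y|\le1$, $-1\le t\le0$, uniformly in $Y(0)$. Serrin's interior estimates \cite{Ser}, which use only the vorticity equation, bound all its spatial derivatives at $(0,0)$. Hence all derivatives of $\uu$ of positive order are bounded, and the claim follows.

ii) For a smooth compactly supported axisymmetric $f$, integration by parts gives
\[
\int\Delta_5f\,\Delta f\,dx=\|\nabla^2f\|_2^2+2\Big\|\frac{f_r}r\Big\|_2^2+\int f_z(0,z)^2dz .
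\]
So $\|\Delta f\|_2\le\|\Delta_5f\|_2$, and the right side is at most $\|\Delta_5f\|_2^2$. Take $f=a\phi_R^2$. By \eqref{kin}, with norms over $Q_{2R}$,
\[
\|\Delta_5f\|_2\le\|\Omega_z\|_2+CR^{-1}\|\phi_R\nabla a\|_2+CR^{-2}\|a\|_2 .
\]
Moreover $\|\phi_R\nabla a\|_2^2=-\int a\Delta f\,dx+\frac12\int a^2\Delta(\phi_R^2)\,dx$. Young's inequality now gives \eqref{ell}.

iii) We have $H(\rho,s)=\int_0^1\|\Omega(\sigma\rho,\cdot)\|^2_{L^2(-s,s)}\,\sigma\,d\sigma$. Apply the Cauchy--Schwarz inequality to $\int_{\sigma\rho}^{\sigma\rho'}\Omega_r\,dr$.

iv) Multiply the equation for $\Omega$ by $\Omega\phi$ and integrate by parts.
\end{proof}

The next two identities hold only for stationary flows.

\begin{lem}\label{lemid}
We have
\begin{equation}\label{wJ}
wJ=a(rV_r+2V)+\Delta_5V .
\end{equation}
Where $a\ne0$, the function $K=J/a$ satisfies
\begin{equation}\label{K}
\bb\cdot\nabla K=\Delta_5K+\frac{2\nabla a}{a}\cdot\nabla K-\frac{\Omega_z}{a}K+F,\qquad F=-\frac{a_z}{a^2}\Delta_5V .
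\end{equation}
\end{lem}

\begin{proof}
The identity \eqref{wJ} is the first equation in \eqref{eqs}. Differentiating that equation in $z$, and using \eqref{kin} and then \eqref{wJ}, we find
\[
\bb\cdot\nabla J-\Delta_5J=a_z(rV_r+2V)-ra_rJ=\frac{\bb\cdot\nabla a}{a}J-\frac{a_z}{a}\Delta_5V .
\]
Now substitute $J=aK$ and use $\Delta_5a=-\Omega_z$.
\end{proof}

\subsection{A priori estimates}\label{sec:local}

In this subsection we set $w_0=w(0,0)$ and $a_0=a(0,0)$, and assume
\begin{equation}\label{A}
D(Q_{20})\le\delta^2\alpha^2,\qquad\text{where }\ \alpha=1+|w_0|+|a_0| .
\end{equation}
The number $\delta\in(0,1)$ is a small absolute constant. The constants in Lemmas \ref{lemaff}--\ref{lempt} do not depend on it.

We first show that the flow along the axis is almost affine. The trace bound for $a_z$ is a local form of the estimates in \cite{LLZ,Pal}.

\begin{lem}\label{lemaff}
Under \eqref{A},
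\begin{gather}
\|\nabla a\|_{H^1(Q_{20})}+\sup_{r<20}\|a_z(r,\cdot)\|_{L^2(-19,19)}\le C\delta\alpha,\label{trace}\\
\|a-a_0\|_{C^{1/2}(Q_{20})}+\sup_{|z|\le20}|w(0,z)-w_0-2a_0z|\le C\delta\alpha.\label{aff}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta(z)$ be a cutoff function supported in $[-20,20]$ and equal to $1$ on $[-19,19]$. For $\rho<20$, integration by parts in $z$ gives
\begin{align*}
\int a_z(\rho,z)^2\zeta\,dz&=\int a_z(0,z)^2\zeta\,dz-2\int_{r<\rho}(a_{zz}\zeta+a_z\zeta')\frac{a_r}{r}\,dx\\
&\le C\delta\alpha\big(\delta\alpha+\|a_z\|_{L^2(Q_{20})}\big).
\end{align*}
By Poincar\'e's inequality, $\|a_z\|_{L^2(Q_{20})}^2\le C\int_{Q_{20}}a_z^2\zeta\,dx+C\delta^2\alpha^2$. Hence $\|a_z\|_{L^2(Q_{20})}\le C\delta\alpha$. Since $|a_r|\le r|\nabla^2a|$, we obtain \eqref{trace}. Then \eqref{aff} follows from Sobolev embedding and $w_z(0,z)=2a(0,z)$.
\end{proof}

The following inequality replaces Hardy's inequality for $\Omega$.

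\begin{lem}\label{lemH}
Assume \eqref{A}. Let $1\le s<t\le2$ and $0<\rho\le t-s$, and let $B$ be the supremum of $|a|+|w|$ on $\{r<\rho,\ |z|<t\}$. Then
\begin{equation}\label{Hardy}
H(\rho,s)\le C\alpha^2+\frac{CB\rho^2}{t-s}H(\rho,t)+C\rho^2\int_{r<\rho,\,|z|<t}V^2J^2dx .
\end{equation}
\end{lem}

\begin{proof}
In \eqref{energy} take $\phi=(1-r^2/\rho^2)_+\,\zeta(z)^2$, where $0\le\zeta\le1$, $\zeta=1$ on $[-s,s]$, $\zeta=0$ outside $[-t,t]$ and $|\zeta'|\le1/(t-s)$. For $r<\rho$ we have
\[
\frac{\phi_r}r=-\frac{2\zeta^2}{\rho^2},\qquad|\nabla\phi|\le\frac{4\zeta}\rho,\qquad|\bb\cdot\nabla\phi|\le\frac{2B}{t-s} .
\]
Solve \eqref{energy} for $2\rho^{-2}\int_{r<\rho}\Omega^2\zeta^2dx$, and apply Young's inequality to the terms $\Omega\nabla\Omega\cdot\nabla\phi$ and $2VJ\Omega\phi$.
\end{proof}

Next come a rough bound for $\Omega$ and pointwise bounds for $V$. Both are proved in the Appendix.

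\begin{lem}\label{lemrough}
Assume \eqref{A} and let $N=2\alpha+\|\Omega\|_{L^2(Q_{20})}$. Then $N\le C\alpha(\log2\alpha)^{1/2}$, and $|V|\le C\eps N^2$ in $Q_{19}$.
\end{lem}

For large $\alpha$ we use the three lengths
\[
\ell=\alpha^{-1/2}\ \le\ \eta=\alpha^{-1/3}\ \le\ r_0=\alpha^{-1/8}.
\]

\begin{lem}\label{lempt}
There is $\alpha_0=\alpha_0(\delta)\ge10$ such that, if \eqref{A} holds and $\alpha\ge\alpha_0$, then in $U=\{r\le2r_0,\ |z|\le10\}$ we have
\begin{gather}
|w-w_0-2a_0z|\le C\delta\alpha,\label{w}\\
|V|+\ell|\nabla V|+\ell^2|\Delta_5V|\le C\eps(r+\ell)^{-2}.\label{pt}
\end{gather}
\end{lem}

We now prove the key estimate. From here on $\delta$ is fixed, small enough for the proof below and for \eqref{comp}. We also enlarge $\alpha_0$ by an absolute amount when needed.

\begin{lem}\label{lemJ}
If \eqref{A} holds and $\alpha\ge\alpha_0$, then
\begin{equation}\label{J}
\int_{r<\eta,\,|z|<2}\frac{J^2}{1+r/\ell}\,dx\le C\eps^2\alpha .
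\end{equation}
\end{lem}

\begin{proof}
In $U$ we have $|a|+|w|\le C\alpha$. By \eqref{wJ} and \eqref{pt},
\begin{equation}\label{Jpt}
|J|\le\frac{C\eps\alpha}{1+r/\ell}\qquad\text{at the points of $U$ where }|w|\ge\frac\alpha{10}.
\end{equation}
If $|w_0|\ge8|a_0|$, then \eqref{w} shows that \eqref{Jpt} applies for $|z|\le2$, and \eqref{J} follows by integration.

Suppose then that $|w_0|<8|a_0|$, so that $|a_0|\ge\alpha/10$. By \eqref{aff} and \eqref{w}, the function $a$ has one sign in $U$ and $|a|\ge\alpha/20$. In the part of $U$ where $|z|\ge5$, the function $w$ has the sign of $az$ and $|w|\ge\alpha/10$.

$\bullet$ \emph{The weight.} The stream function $\psi=\int_0^rw(r',z)\,r'dr'$ satisfies $\psi_r=rw$, $\psi_z=ar^2$ and $\bb\cdot\nabla\psi=0$. In $U$ we have $|\psi|\le C\alpha r^2$ and $|\nabla\psi|\le C\alpha r$. Put
\[
\xi=\chi\Big(\frac{\psi}{\sqrt\alpha}\Big)\,\chi\Big(\frac r{r_0}\Big)\,\chi\Big(\frac z5\Big).
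\]
Then $\xi$ is supported in $U$. It equals $1$ for $r<\eta$, $|z|<2$, because there $|\psi|\le C\alpha^{1/3}$.

Let $\lambda=\Lambda\ell$, with $\Lambda\ge4$ to be chosen, and set
\[
m=\Big(1+\frac{r^2}{\lambda^2}\Big)^{-1/2},\qquad
h=\begin{cases}2-m&\text{if }a>0,\\ m&\text{if }a<0.\end{cases}
\]
In both cases $m\le h\le2$, and
\begin{equation}\label{h}
-\bb\cdot\nabla h=|a|\,m(1-m^2),\qquad\frac{h_r^2}{h}+\frac{|h_r|}{r}\le\frac{2m}{\lambda^2}.
\end{equation}

$\bullet$ \emph{The energy estimate for $K$.} Let $\Theta=\xi\sqrt h$, $f=K\Theta$ and $X=\int K^2\xi^2m\,dx$. Multiply \eqref{K} by $K\Theta^2$ and integrate. Dropping the nonnegative term $\int f(0,z)^2dz$ on the left, we get
\begin{align*}
\|\nabla f\|_2^2-\frac12\int K^2\,\bb\cdot\nabla\Theta^2dx
&\le\int K^2\Big(|\nabla\Theta|^2-\frac{\partial_r\Theta^2}{r}\Big)dx+\int FK\Theta^2dx\\
&\quad+2\int\frac{\nabla a}a\cdot(\nabla f-K\nabla\Theta)f\,dx-\int\frac{\Omega_z}{a}f^2dx .
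\end{align*}
By \eqref{A} and \eqref{trace}, $\|\nabla a/a\|_{L^6(U)}+\|\Omega_z/a\|_{L^2(U)}\le C\delta$. Since $f$ is supported in $U$, we have $\|f\|_3+\|f\|_4\le C\|\nabla f\|_2$. So the last two integrals are at most $C\delta(\|\nabla f\|_2^2+\|K\nabla\Theta\|_2^2)$. For small $\delta$, \eqref{h} therefore gives
\begin{equation}\label{KE}
\|\nabla f\|_2^2+\alpha\int K^2\xi^2m(1-m^2)\,dx\le\frac{C\alpha}{\Lambda^2}X+C\mathcal R+C\int|FK|\xi^2dx,
\end{equation}
where $C$ does not depend on $\Lambda$, and
\[
\mathcal R=\int K^2h\Big((\bb\cdot\nabla\xi^2)_++|\nabla\xi|^2+\frac{|\xi_r|}{r}\Big)dx .
\]

Let $\rho=\sqrt\Lambda\,\ell\le\lambda/2$. For $r\le2\rho$, both $m$ and $h$ are comparable to $1$. For $r\ge\rho$, we have $1-m^2\ge1/(2\Lambda)$. Combine these facts with Poincar\'e's inequality in the horizontal discs,
\[
\int_{r<\rho}f^2dx\le C\rho^2\|\nabla f\|_2^2+C\int_{\rho<r<2\rho}f^2dx .
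\]
Since $\rho^{-2}=\alpha/\Lambda$, the left side of \eqref{KE} is at least $c\alpha X/\Lambda$. We fix the absolute constant $\Lambda$ so large that the first term on the right is absorbed. Now $m$ is comparable to $(1+r/\ell)^{-1}$, and
\begin{equation}\label{X}
\alpha X\le C\mathcal R+C\int|FK|\xi^2dx .
\end{equation}

$\bullet$ \emph{The source.} By \eqref{pt}, $|F|\le C\eps\alpha^{-1}|a_z|(r+\ell)^{-2}$ in $U$. The trace bound \eqref{trace} gives
\[
\int\frac{F^2\xi^2}{m}\,dx\le C\eps^2\int_0^\infty\frac{1+r/\ell}{(r+\ell)^4}\,r\,dr\le C\eps^2\alpha .
\]
Hence $\int|FK|\xi^2dx\le C\eps(\alpha X)^{1/2}$.

$\bullet$ \emph{The cutoff terms.} We show that $\mathcal R\le C\eps^2$. By \eqref{pt}, $|K|\le C\eps\alpha^{-1/2}r^{-2}$ in $U$. Since $|\psi_z|\ge\alpha r^2/20$, the support of $\xi(r,\cdot)$ has length at most $C\alpha^{-1/2}r^{-2}$. We consider the three factors of $\xi$ in turn.

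The first factor is constant along $\bb$. Its derivatives vanish unless $r\ge c\alpha^{-1/4}$, and there they contribute at most $C(\alpha r^2+\sqrt\alpha)\le C\alpha r^2$ to the bracket in $\mathcal R$. The resulting integral is at most
\[
C\int_{c\alpha^{-1/4}}^\infty\frac{\eps^2}{\alpha r^4}\cdot\alpha r^2\cdot\frac{1}{\sqrt\alpha\,r^2}\,r\,dr\le C\eps^2 .
\]

The derivatives of the second factor contribute at most $C\alpha$ to the bracket, on a subset of $\{r_0\le r\le2r_0\}$ of volume at most $C\alpha^{-1/2}$. This gives $C\eps^2\alpha^{-1/2}r_0^{-4}=C\eps^2$.

The derivative of the third factor is supported in $5\le|z|\le10$, where $|K|\le C\eps(1+r/\ell)^{-1}$ by \eqref{Jpt}. Its contribution to $|\nabla\xi|^2$ gives at most $C\eps^2$. Its contribution to $\bb\cdot\nabla\xi^2$ is nonpositive if $a>0$, since $wz>0$ there. If $a<0$, then $h=m$, and it gives at most
\[
C\eps^2\alpha\int_0^\infty(1+r/\ell)^{-3}r\,dr\le C\eps^2 .
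\]

Thus \eqref{X} yields $\alpha X\le C\eps^2$. Since $|J|\le C\alpha|K|$, this proves \eqref{J}.
\end{proof}

We can now estimate the source term without any logarithm.

\begin{lem}\label{lemsource}
Assume \eqref{A}. Let $R\ge1$ and $Z=\{r\le R,\ |z|\le1\}$. Let $g$ be an axisymmetric Lipschitz function supported in $Z$, with $|g|+|g_z|\le1$. Then
\begin{equation}\label{source}
\Big|\int\partial_z(V^2)\,\Omega g\,dx\Big|\le C\eps^2G^2,\qquad G^2=\alpha^2+\int_Z|\nabla\Omega|^2dx .
\end{equation}
\end{lem}

\begin{proof}
If $\alpha\le\alpha_0$, then Lemma \ref{lemrough} gives $|V|\le C\eps(1+r)^{-2}$ in $Z$ and $H(1,1)\le C$. By \eqref{slice}, $H(\rho,1)\le CG^2\log(2\rho)$ for $1\le\rho\le R$. Integrating by parts in $z$ and summing over dyadic shells, we get \eqref{source}.

Let $\alpha\ge\alpha_0$. For $1\le s<t\le2$, apply \eqref{Hardy} with $\rho=c(t-s)\ell$. Here $B\le C\alpha$, so the coefficient of $H(\rho,t)$ is at most $1/8$ if $c$ is small. By \eqref{pt} and \eqref{J}, the last term of \eqref{Hardy} is at most $C\alpha^2$. Passing from $\rho$ to $\ell$ on both sides by \eqref{slice}, we obtain
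\[
H(\ell,s)\le\frac12H(\ell,t)+\frac{C\alpha^2}{t-s}.
\]
Iteration along $s_k=2-(3/4)^k$ gives $H(\ell,1)\le C\alpha^2$. By \eqref{slice} again,
\begin{equation}\label{Hlog}
H(\rho,1)\le CG^2\log(2\rho/\ell),\qquad\ell\le\rho\le R .
\end{equation}

In the region $r<\eta$ we use \eqref{pt}, \eqref{J} and a dyadic sum of \eqref{Hlog}:
\begin{align*}
\int_{Z\cap\{r<\eta\}}|VJ\Omega|\,dx
&\le C\eps\alpha\Big(\int_{Z\cap\{r<\eta\}}\frac{J^2\,dx}{1+r/\ell}\Big)^{1/2}\Big(\int_{Z}\frac{\Omega^2\,dx}{(1+r/\ell)^3}\Big)^{1/2}\\
&\le C\eps\alpha\cdot\eps\alpha^{1/2}\cdot\ell G=C\eps^2\alpha G .
\end{align*}
In the region $r>\eta$ we integrate by parts in $z$ and use $|V|\le\eps r^{-2}$ and \eqref{Hlog}. This part is at most
\[
\eps^2\int_{Z\cap\{r>\eta\}}\frac{|\Omega_z|+|\Omega|}{r^4}\,dx\le C\eps^2\Big(\eta^{-3}+\eta^{-2}\log^{1/2}\frac{2\eta}\ell\Big)G\le C\eps^2\alpha G .
\]
Since $\alpha\le G$, the proof is complete.
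\end{proof}

\section{Proof of the Liouville part of Theorem \ref{thm}}

We first sum the local estimates along the axis. The result will serve for both parts of the theorem.

\begin{lem}\label{lemglob}
Suppose that $\uu-\gamma S$ is bounded for some $\gamma\ge0$. There is an absolute constant $C_1$ such that, for all $R\ge1$,
\begin{equation}\label{glob}
E(Q_R)\le C_1\eps^2E(Q_{50R})+\frac12\int\Omega^2\,\bb\cdot\nabla\phi_R\,dx+C_\uu\frac{\log2R}{R}.
\end{equation}
\end{lem}

\begin{proof}
Take $\phi=\phi_R$ in \eqref{energy}. Since $|\Omega|\le C_\uu/(1+r)$, one more integration by parts bounds the third integral on the left by $C_\uu R^{-1}\log2R$. So it suffices to prove
\begin{equation}\label{prod}
\Big|\int\partial_z(V^2)\,\Omega\phi_R\,dx\Big|\le C\eps^2E(Q_{50R})+C_\uu R^{-1}.
\end{equation}

$\bullet$ \emph{The local length.} Set
\[
\alpha(z,L)=1+L|w(0,z)|+L^2|a(0,z)| .
\]
Let $L(z)$ be the largest $L\in(0,R]$ such that
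\begin{equation}\label{good}
L^5D\big(Q(z,20L)\big)\le\delta^2\alpha(z,L)^2 .
\end{equation}
The ratio of the left side to the right side is continuous and nondecreasing in $L$, and it tends to $0$ with $L$. So $L(z)$ is well defined and locally bounded below, and equality holds at $L=L(z)$ whenever $L(z)<R$.

Condition \eqref{good} is exactly \eqref{A} for the rescaled solution $L\uu(Lx+z\ee_z)$, which has the same $\eps$. By \eqref{aff} and the smallness of $\delta$,
\begin{equation}\label{comp}
c\le\frac{\alpha(z',L(z))}{\alpha(z,L(z))}\le C\qquad\text{for }|z'-z|\le20L(z).
\end{equation}

There is an absolute constant $c_0\in(0,\frac12]$ such that
\begin{equation}\label{slow}
c_0L(z)\le L(z')\le c_0^{-1}L(z)\qquad\text{for }|z'-z|\le10L(z).
\end{equation}
Indeed, let $L=L(z)$ and $L'=c_0L$. Then $Q(z',20L')\subset Q(z,20L)$ and $\alpha(z',L)\le c_0^{-2}\alpha(z',L')$. Therefore
\[
(L')^5D\big(Q(z',20L')\big)\le c_0^5\delta^2\alpha(z,L)^2\le Cc_0\,\delta^2\alpha(z',L')^2 .
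\]
For small $c_0$ this gives the lower bound in \eqref{slow}. If $L(z')\ge L(z)$, we may exchange $z$ and $z'$, which gives the upper bound.

$\bullet$ \emph{The partition.} Define $z_0=-2R$, $L_i=L(z_i)$ and $z_{i+1}=z_i+c_0L_i$, and stop at the first $z_n\ge2R$. Let $\varphi_0,\dots,\varphi_n$ be the piecewise linear partition of unity on $[z_0,z_n]$ with these nodes. By \eqref{slow}, $\varphi_i$ is supported in $|z-z_i|\le L_i$, and $|\varphi_i'|\le C/L_i$. The intervals $[z_i,z_i+c_0L_i)$ are disjoint, so by \eqref{slow} the intervals $|z-z_i|\le L_i$ have bounded overlap.

Apply Lemma \ref{lemsource} to $c\,\phi_R\varphi_i$ after rescaling, and sum over $i$. We obtain
\begin{equation}\label{sum}
\Big|\int\partial_z(V^2)\,\Omega\phi_R\,dx\Big|\le C\eps^2\Big(\sum_i\nu_i+E(Q_{50R})\Big),\qquad\nu_i=\frac{\alpha(z_i,L_i)^2}{L_i^5}.
\end{equation}

$\bullet$ \emph{The sum of the $\nu_i$.} At most $C$ indices have $L_i=R$. For these, Proposition \ref{prop} gives $\alpha(z_i,R)\le C_\uu R^2$, and so $\nu_i\le C_\uu R^{-1}$.

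For the other indices, $\nu_i=\delta^{-2}D(Q(z_i,20L_i))$. Go through them in order of increasing $L_i$, and select an index if $I_i=[z_i-20L_i,z_i+20L_i]$ is disjoint from all the intervals selected earlier. To each $i$ we can then assign a selected $j$ such that $L_j\le L_i$ and $I_i\cap I_j$ contains a point $z'$. By \eqref{comp},
\[
\alpha(z_i,L_i)\le C\alpha(z',L_i)\le C\frac{L_i^2}{L_j^2}\,\alpha(z',L_j)\le C\frac{L_i^2}{L_j^2}\,\alpha(z_j,L_j).
\]
Hence $\nu_i\le C\nu_jL_j/L_i$. Also $|z_i-z_j|\le40L_i$. By the disjointness of the intervals $[z_i,z_i+c_0L_i)$, for each $k\ge0$ at most $C$ of the indices assigned to $j$ satisfy $2^k\le L_i/L_j<2^{k+1}$. The selected cylinders are disjoint and lie in $Q_{23R}$. Using \eqref{ell} and $|a|\le C_\uu$, we conclude that
\[
\sum_{L_i<R}\nu_i\le C\sum_{j\text{ selected}}\nu_j\le CD(Q_{23R})\le CE(Q_{46R})+C_\uu R^{-1}.
\]
Together with \eqref{sum}, this proves \eqref{prod}.
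\end{proof}

We now choose $\eps_0\in(0,1]$ so that $C_1\eps_0^2\le\frac12\,50^{-4}$. Assume \eqref{small}, and let $\uu$ be bounded. It remains to estimate the transport term in \eqref{glob}.

Put $\tilde w=w-w(0,z)$. Then $r\Omega=\partial_zu^r-\partial_r\tilde w$, and $|u^r|+|\tilde w|\le C_\uu\,r/(1+r)$ because $\uu$ and $\nabla\uu$ are bounded. Integration by parts gives
\begin{align*}
\int\Omega^2\phi_{2R}\,dx&=\iint\big(\tilde w\,\partial_r-u^r\partial_z\big)(\Omega\phi_{2R})\,dr\,dz
\le C_\uu\int\frac{|\nabla(\Omega\phi_{2R})|}{1+r}\,dx\\
&\le C_\uu\big(R\log2R\big)^{1/2}E(Q_{4R})^{1/2}+C_\uu\log2R .
\end{align*}
Since $|\bb\cdot\nabla\phi_R|\le C_\uu R^{-1}\phi_{2R}$, Young's inequality yields
\[
\frac12\int\Omega^2\,\bb\cdot\nabla\phi_R\,dx\le\frac12\,50^{-4}E(Q_{4R})+C_\uu\frac{\log2R}R .
\]
Thus \eqref{glob} becomes
\begin{equation}\label{iter}
E(Q_R)\le50^{-4}E(Q_{50R})+C_\uu\frac{\log2R}{R}.
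\end{equation}
We iterate this inequality. Because $E(Q_R)\le C_\uu R^3$, the term $50^{-4k}E(Q_{50^kR})$ tends to zero as $k\to\infty$. Hence $E(Q_R)\le C_\uu R^{-1}\log2R$. But $E(Q_R)$ is nondecreasing in $R$, so it vanishes identically, and $\Omega\equiv0$.

The field $\bb$ is now bounded, divergence free and curl free. It is therefore constant, and by symmetry $\bb=c\,\ee_z$. By \eqref{eqs}, $V^2$ does not depend on $z$, and by continuity neither does $V$. The equation for $V$ reduces to $V_{rr}+3V_r/r=0$, whose smooth solutions are constant. Since $r^2V$ is bounded, $V\equiv0$. This proves (i). \hfill$\Box$

\section{Proof of the uniqueness part of Theorem \ref{thm}}

Assume \eqref{small}, and let $\uu-\gamma S$ be bounded with $\gamma>0$. Then
\begin{equation}\label{far}
|a-\gamma|\le C_\uu/r,\qquad|w-2\gamma z|\le C_\uu .
\end{equation}

$\bullet$ \emph{The decay of $\Omega$.} Let $\mathcal L=\bb\cdot\nabla-\Delta_5$. By Proposition \ref{prop}, $|\mathcal L\Omega|=2|VJ|\le C_\uu r^{-3}$. By \eqref{far}, there is $R_1\ge1$ such that
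\[
\mathcal L\,r^{-3}=3ar^{-3}-3r^{-5}\ge\gamma r^{-3}\quad\text{for }r\ge R_1,\qquad\mathcal L\,z^2=2zw-2\ge-C_\uu .
\]
Choose $M$ so large that $\mathcal L(Mr^{-3}\pm\Omega)\ge r^{-3}$ for $r\ge R_1$, and $Mr^{-3}\ge|\Omega|$ at $r=R_1$.

Fix $R_2>R_1$. For small $\tau>0$, the function $\Psi=Mr^{-3}\pm\Omega+\tau z^2$ satisfies $\mathcal L\Psi>0$ in $R_1<r<R_2$, and it tends to $+\infty$ as $|z|\to\infty$. So its minimum over this region is attained at $r=R_1$ or $r=R_2$, and $\Psi\ge-C_\uu/R_2$. Letting $\tau\to0$ and then $R_2\to\infty$, we obtain
\begin{equation}\label{decay}
|\Omega|\le Mr^{-3}\qquad\text{for }r\ge R_1 .
\end{equation}

$\bullet$ \emph{The transport term.} We have
\[
\bb\cdot\nabla\phi_R=-\frac{ar}R\,\chi'\Big(\frac rR\Big)\chi\Big(\frac zR\Big)+\frac wR\,\chi\Big(\frac rR\Big)\chi'\Big(\frac zR\Big).
\]
For large $R$ the second term is nonpositive, by \eqref{far}. The first term is bounded and supported in $R\le r\le2R$, $|z|\le2R$. By \eqref{decay}, $\int\Omega^2\,\bb\cdot\nabla\phi_R\,dx\le C_\uu R^{-3}$. So \eqref{glob} gives \eqref{iter} for all large $R$, and as before $\Omega\equiv0$.

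$\bullet$ \emph{The profile.} The field $\bb-\gamma S$ is bounded, divergence free and curl free, so it equals $c\,\ee_z$. As before, $V$ does not depend on $z$. The equation for $\Gamma=r^2V$ becomes
\[
\Gamma_{rr}-\frac{\Gamma_r}{r}+\gamma r\Gamma_r=0,\qquad\Gamma(0)=0 .
\]
Its solutions are $\Gamma=\kappa(1-e^{-\gamma r^2/2})$. This proves (ii). \hfill$\Box$

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lemrough}.}
By \eqref{kin},
\begin{equation}\label{gradb}
|\nabla\bb|\le C(|a|+rq),\qquad q=|\nabla a|+|\Omega| .
\end{equation}
By \eqref{A}, Lemma \ref{lemaff} and Sobolev embedding,
\begin{equation}\label{q}
\|a\|_{L^\infty(Q_{20})}\le C\alpha,\qquad\|q\|_{L^6(Q_{20})}+\|\nabla q\|_{L^2(Q_{20})}\le CN .
\end{equation}
Since $|\bb(0)|\le\alpha$, Morrey's inequality gives $|\bb|\le CN$ in $Q_{20}$.

Consider the equation for $V$ on a ball of radius $1/N$ in $\R^5$, centered at a point of $Q_{19}$. After rescaling to the unit ball, its coefficients are bounded by an absolute constant. The mean of $|V|\le\eps r^{-2}$ over the ball is at most $C\eps N^2$. Interior elliptic estimates give
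\[
|V|\le C\eps N^2,\qquad|J|\le C\eps N^3\qquad\text{in }Q_{19}.
\]

Now apply \eqref{Hardy} with $s=1$, $t=2$ and $\rho=N^{-3}$. We have $B\le CN$, and $H(\rho,2)\le CN^2\log N$ by \eqref{slice}. Thus
\[
H(\rho,1)\le C\alpha^2+CN^{-3}\log N+C\rho^4N^{10}\le C\alpha^2 .
\]
By \eqref{slice}, $H(1,1)\le C\alpha^2\log N$. Poincar\'e's inequality on $Q_{20}$ then gives $N^2\le C\alpha^2\log N$. This implies first $N\le C\alpha^2$, and then $N\le C\alpha(\log2\alpha)^{1/2}$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{lempt}.}
Let $\mathcal B\subset\R^5$ be a ball of radius $\ell$ whose center has coordinates $r_1\le4r_0$ and $|z_1|\le12$. Write $\|\cdot\|_{p,\mathcal B}$ for the $L^p$ norm with respect to normalized Lebesgue measure on $\mathcal B$. We claim that
\begin{equation}\label{mean}
\|\nabla\bb\|_{6,\mathcal B}\le C\alpha .
\end{equation}
By \eqref{gradb} and \eqref{q}, it is enough to bound $\|rq\|_{6,\mathcal B}$.

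If $r_1\le4\ell$, then $\|rq\|_{6,\mathcal B}\le C\ell^{1/2}\|q\|_{L^6(Q_{20})}\le CN\alpha^{-1/4}$.

If $r_1>4\ell$, consider the disc of radius $r_1/2$ centered at $(r_1,z_1)$ in the $(r,z)$ plane. By \eqref{q} and the two-dimensional Sobolev inequality, the normalized $L^{24}$ norm of $q$ on this disc is at most $CNr_1^{-1/2}$. Passing to the concentric disc of radius $\ell$, we find
\[
\|rq\|_{6,\mathcal B}\le\|rq\|_{24,\mathcal B}\le CNr_1^{1/2}(r_1/\ell)^{1/12}\le CN\alpha^{-1/32}.
\]
In both cases \eqref{mean} follows from Lemma \ref{lemrough}.

By Morrey's inequality in $\R^5$,
\begin{equation}\label{holder}
|\bb(x)-\bb(\tilde x)|\le C\alpha\ell\,\big(|x-\tilde x|/\ell\big)^{1/6},\qquad x,\tilde x\in\mathcal B .
\end{equation}
Chaining such balls along a radius, we get
\[
|w(r,z)-w(0,z)|\le C\alpha(r+\ell)\le C\alpha^{7/8}\qquad\text{for }r\le4r_0,\ |z|\le12 .
\]
For $\alpha\ge\alpha_0(\delta)$, this and \eqref{aff} prove \eqref{w} on this larger set. In particular, $|a|+|w|\le C\alpha$ there.

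Take $x\in\R^5$ with coordinates $(r,z)$ in $U$, and let $Y'=\bb(Y)$, $Y(0)=x$. For $-c\ell^2\le t\le0$, with $c$ small, the distance from $Y(t)$ to the axis stays between $r/2$ and $2r$, and its height changes by at most $1$. On $\{|y|<1\}\times[-c,0]$, the function $\tilde V(y,s)=V(Y(\ell^2s)+\ell y)$ solves
\[
\partial_s\tilde V+\ell\big(\bb(Y+\ell y)-\bb(Y)\big)\cdot\nabla_y\tilde V=\Delta_y\tilde V+2\ell^2a(Y+\ell y)\,\tilde V .
\]
By \eqref{holder} and \eqref{aff}, the coefficients are bounded in $L^\infty_sC^{1/6}_y$ by an absolute constant. Since $|V|\le\eps r^{-2}$, the mean of $|\tilde V(\cdot,s)|$ over the unit ball is at most $C\eps(r+\ell)^{-2}$.

The local maximum estimate bounds $\tilde V$ by the same quantity on a smaller cylinder. The interior Schauder estimates, which require H\"older continuity of the coefficients in $y$ only \cite{Bra}, then bound $\nabla_y\tilde V$ and $\nabla_y^2\tilde V$ at $(0,0)$ by $C\eps(r+\ell)^{-2}$. This is \eqref{pt}. \hfill$\Box$

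\end{document}
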